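\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\td}{\mathrm d}
\newcommand{\te}[1]{\mathrm e^{#1}}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{On the maximum of fractional Brownian motion with drift
and mixtures of exponential distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We address the problem of the shape of the law of the all-time maximum
$Q$ of a fractional Brownian motion with drift $-c<0$. It is shown that,
for every Hurst index $H>1/2$, this law is a mixture of exponential
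distributions. In particular, $Q$ has a completely monotone density and a
non-increasing hazard rate, and it is infinitely divisible if and only if
$H\ge1/2$. Subsequently, for $H>1/2$, the density is shown to lie between
two constant multiples of $x^{1/H-2}\exp(-\kappa x^{2-2H})$ on the whole
half-line, with $\kappa$ explicit. The mixture representation holds more
generally for storage fed by a linear fractional stable motion with long
memory. The proof rests on an argument of Wiener--Hopf type: seen from a
ladder time, the predicted future path is minus a Bernstein function of
a suitable clock.
\end{abstract}

\section{Introduction}

A fractional Brownian motion $B$ with Hurst index $H\in(0,1)$ is a
continuous centred Gaussian process with stationary increments and
variance $|t|^{2H}$. For $H>1/2$ it is the standard model of a cumulative
input with long memory. The random variable
\begin{equation}\label{eq:Q}
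Q=\sup_{t\ge0}\,\{B(t)-ct\},\qquad c>0,
\end{equation}
is the stationary content of a buffer that is fed by $B$ and drained at
rate $c$, the fractional Brownian storage of Norros \cite{N94}. Its tail
is also the ruin probability in the corresponding risk model.

For $H=1/2$ the law of $Q$ is exponential. For other values of $H$ the
process is neither Markovian nor a semimartingale, and the description of
this law is a long-standing problem. The available results are mainly
asymptotics and bounds. The logarithmic asymptotics of the tail were
found by Duffield and O'Connell \cite{DO} and the exact asymptotics by
H\"usler and Piterbarg \cite{HP}. For bounds on the tail and on the mean
see D\c ebicki et al.\ \cite{DMR}, Bisewski et al.\ \cite{BDM} and
Bisewski \cite{Bis}. For the related maximum of the driftless process
over a bounded interval, the density is known to be smooth \cite{ZN}, and
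the distribution function near zero has been studied by Molchan
\cite{Mol}, Aurzada et al.\ \cite{AGP} and, for $H<1/2$, M\"onch
\cite{Mon}.

Two questions about the shape of the law arise from this literature. The
first concerns the loss curve $x\mapsto\log\Prob(Q>x)$. Mandjes
\cite{Man} related its curvature, in the many-sources limit, to the sign
of the correlations of the input. For $H>1/2$ the limiting curve is
convex, and one would like to know whether the curve itself is. The
second concerns the density. Chen et al.\ \cite{CAZ} proposed, with
support from simulation, a closed-form approximation that extends the
tail asymptotics to all buffer levels, and one would like to know whether
the density has its asymptotic form, up to constants, at all levels. To
the best of our knowledge both questions have remained open, and for no
$H>1/2$ was it even known that the density of $Q$ is monotone.

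In this paper both questions are answered in the affirmative for all
$H\in(1/2,1)$. We show that
\begin{equation}\label{eq:mix}
\Prob(Q>x)=\int_{(0,\infty)}\te{-\theta x}\mu(\td\theta),\qquad x\ge0,
\end{equation}
for a probability measure $\mu$ (Theorem \ref{thm:main}). This is much
stronger than convexity of the loss curve. For L\'evy processes with
completely monotone jumps the analogous statement is a theorem of Rogers
\cite{Rog}, see also \cite{Kwa}, whose proof relies on the independence
of the increments. From (\ref{eq:mix}) we derive two-sided estimates of
the density that hold at every level (Theorem \ref{thm:dens}). We do not
obtain $\mu$ in closed form, and maxima over bounded intervals are not
treated.

The proof starts from a formula of Bene\v s type \cite{Ben}, an approach
that was considered for fractional Brownian storage by Norros \cite{N97}.
It expresses the tail of $Q$ through the prediction of the input from a
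time at which the buffer is empty. The law of the past at such a time is
unknown, but it turns out not to be needed: \emph{every} past that is
compatible with an empty buffer contributes a completely monotone
function of the level. The argument applies without change to linear
fractional stable motions, and it is presented in that generality.

Section \ref{sec:prel} fixes the notation and collects the facts that are
needed about completely monotone functions and stable laws. In Section
\ref{sec:ladder} the predictor is studied at ladder times. The
representation (\ref{eq:mix}) and its first consequences are derived in
Section \ref{sec:law}, and the density estimates in Section
\ref{sec:dens}.

\section{Preliminaries}\label{sec:prel}

\subsection{Completely monotone and Bernstein functions}\label{ssec:cm}

The facts in this subsection can be found in \cite{SSV,Wid}. A function
$f:(0,\infty)\to[0,\infty)$ is \emph{completely monotone} if it is smooth
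and $(-1)^nf^{(n)}\ge0$ for all $n$. By Bernstein's theorem, this holds
if and only if $f$ is the Laplace transform of a positive measure on
$[0,\infty)$. Another equivalent condition is that all iterated
differences of $f$ of order $n$ have the sign $(-1)^n$. Hence the class
is closed under pointwise limits and under mixtures, provided the result
is finite. It is also closed under products, and its non-zero members are
positive and log-convex.

We shall use Landau's theorem \cite[Ch.~II, Thm.~5b]{Wid}: if the Laplace
transform of a positive measure has a finite abscissa of convergence
$x_0$, then it has no holomorphic extension to a neighbourhood of $x_0$.

A function $W\ge0$ on $(0,\infty)$ is a \emph{Bernstein function} if $W'$
is completely monotone. In that case $\te{-aW}$ is completely monotone
for all $a\ge0$. A function $\Phi$ is a \emph{complete Bernstein
function} if it is holomorphic on $\C\setminus(-\infty,0]$, non-negative
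on $(0,\infty)$, and $\im\Phi(z)\ge0$ for $\im z>0$. By
\cite[Thm.~6.2]{SSV} such a function is a Bernstein function and has the
form
\[
\Phi(z)=a+bz+\int_{(0,\infty)}\frac{z}{z+u}\,\nu(\td u)
\]
with $a,b\ge0$ and $\nu$ a positive measure. In particular, unless
$\Phi\equiv0$,
\begin{equation}\label{eq:arg}
0\le\arg\Phi(z)\le\arg z,\qquad \im z>0.
\end{equation}

\subsection{Stable densities}

Let $Z=\{Z(r),r\in\R\}$ be a two-sided c\`adl\`ag strictly stable L\'evy
process of index $\alpha\in(1,2]$ with $Z(0)=0$. Up to a scale factor,
\[
\Exp[\te{\ii\xi Z(1)}]=\te{-\Psi(\xi)},\qquad
\Psi(\xi)=\te{-\ii\vartheta}\xi^\alpha,\quad \xi>0,
\]
where $|\vartheta|\le\pi(1-\alpha/2)$. For $\alpha=2$ this is a Brownian
motion. Write $p_v(y)=v^{-1/\alpha}p_1(v^{-1/\alpha}y)$ for the density
of $Z(v)$, $v>0$, which is bounded and continuous in $y$. The next lemma
is classical, and a proof is included for completeness. Here and below,
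$C$ denotes a positive finite constant that may change from line to line.

\begin{Lemma}\label{lem:stable}
(i) There is a $\delta\in(0,\pi/2)$ such that the restriction of $p_v$ to
$(0,\infty)$ extends holomorphically to the sector
$\Sigma=\{y\ne0:|\arg y|<\delta\}$, with $|p_v(y)|\le Cv^{-1/\alpha}$ for
all $v>0$ and $y\in\Sigma$.

(ii) For $\lambda>0$ the function
$u_\lambda(y)=\int_0^\infty\te{-\lambda v}p_v(y)\,\td v$ is completely
monotone on $(0,\infty)$.
\end{Lemma}

\begin{proof}
(i) By Fourier inversion, $p_1(y)=\pi^{-1}\re J(y)$, where
$J(y)=\int_0^\infty\te{-\ii\xi y-\Psi(\xi)}\td\xi$. Choose $\delta>0$
with $|\vartheta|+\alpha\delta<\pi/2$. For $-\delta\le\arg\xi\le0$ and
$y>0$ we have $\re\Psi(\xi)\ge|\xi|^\alpha/C$ and
$|\te{-\ii\xi y}|\le1$. The path of integration may thus be turned to the
ray $\arg\xi=-\delta$. On this ray $|\te{-\ii\xi y}|\le1$ for all
$y\in\Sigma$, so that $J$ extends to a bounded holomorphic function on
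$\Sigma$. Then $(J(y)+\overline{J(\bar y)})/(2\pi)$ extends $p_1$, and
the assertion follows by scaling.

(ii) Since $\alpha>1$, Fubini's theorem gives
\begin{equation}\label{eq:res}
u_\lambda(y)=\frac1\pi\re\int_0^\infty
\frac{\te{-\ii\xi y}}{\lambda+\te{-\ii\vartheta}\xi^\alpha}\,\td\xi .
\end{equation}
Put $\chi=\vartheta+\pi\alpha/2\in(0,\pi]$. If $\chi<\pi$, the
denominator has no zeros in the closed fourth quadrant and is of order
$|\xi|^\alpha$ at infinity there. Turning the path to $\xi=-\ii\theta$,
the right-hand side of (\ref{eq:res}) becomes
\[
\frac1\pi\int_0^\infty\te{-\theta y}\,
\frac{\theta^\alpha\sin\chi}{|\lambda+\theta^\alpha\te{-\ii\chi}|^2}\,
\td\theta,
\]
which is completely monotone in $y$. The right-hand side of
(\ref{eq:res}) is defined and continuous in $\vartheta$ on
$(-\pi/2,\pi/2)$, so the case $\chi=\pi$ follows by letting
$\chi\uparrow\pi$.
\end{proof}

\subsection{Fractional motions}\label{ssec:frac}

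Let $H\in(1/\alpha,1)$ and put $\gamma=H-1/\alpha$. The linear fractional
stable motion driven by $Z$ is the moving average
$X(t)=\int[(t-r)_+^\gamma-(-r)_+^\gamma]\,\td Z(r)$, see
\cite[Ch.~7]{ST}. For $\alpha=2$ it is a constant multiple of a
fractional Brownian motion with index $H\in(1/2,1)$.

We need a version that is defined path by path. Fix
$\eta\in(1/\alpha,1-\gamma)$, and take as sample space the set $\Omega$
of c\`adl\`ag paths with $Z(0)=0$ and $Z(r)=O(|r|^\eta)$ as
$|r|\to\infty$, which has full measure. Integration by parts leads to the
version
\begin{equation}\label{eq:X}
X(t)=\gamma\int_\R\big[(t-r)_+^{\gamma-1}-(-r)_+^{\gamma-1}\big]Z(r)\,
\td r,\qquad t\in\R,
\end{equation}
where $x_+^{\gamma-1}=0$ for $x\le0$. The kernel is locally integrable
and of order $|r|^{\gamma-2}$ as $r\to-\infty$. For every path in
$\Omega$, therefore, $X$ is continuous, and the substitution $r=|t|y$
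shows that $X(t)=O(|t|^{\gamma+\eta})=o(|t|)$ as $|t|\to\infty$.
Moreover,
\begin{equation}\label{eq:supint}
\Exp\sup_{|t|\le1}|X(t)|\le C\,\Exp\sup_{|r|\le2}|Z(r)|
+C\int_2^\infty r^{\gamma-2+1/\alpha}\td r<\infty .
\end{equation}

The shifts $\Theta_sZ=Z(s+\cdot)-Z(s)$ map $\Omega$ to itself and
preserve $\Prob$. Since the kernel in (\ref{eq:X}) has integral zero,
\[
X(t)\circ\Theta_s=X(s+t)-X(s)\qquad\text{for all }s,t\in\R .
\]
Let $\mathcal F_s$ be generated by the increments of $Z$ on
$(-\infty,s]$. The increments of $X$ on $(-\infty,s]$ are
$\mathcal F_s$-measurable.

\subsection{The storage process}\label{ssec:stor}

Fix $c>0$ and define
\[
Y(t)=X(t)-ct,\qquad L(t)=-\inf_{r\le t}Y(r),\qquad Q(t)=Y(t)+L(t).
\]
Then $Q(t)=Q(0)\circ\Theta_t$ is the stationary buffer content. We write
\[
Q=Q(0)=L(0)=\sup_{t\ge0}S(t),\qquad\text{where}\quad S(t)=-X(-t)-ct .
\]
If $X$ is a fractional Brownian motion then so is $t\mapsto-X(-t)$, and
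this agrees in law with (\ref{eq:Q}).

The process $L$ is continuous and non-decreasing, and
$L(-\infty)=-\infty$. The measure $\td L$ is carried by the \emph{ladder
times}, the times $s$ with $Q(s)=0$. The increments of $L$ are
stationary, and those on $(-\infty,s]$ are $\mathcal F_s$-measurable.
They are integrable by (\ref{eq:supint}), because
$L(1)-L(0)\le\sup_{0\le t\le1}(-Y(t))$. As $L(t)/t\to c$ for
$t\to\infty$, the ergodic theorem gives
\begin{equation}\label{eq:idle}
\Exp[L(t)-L(0)]=ct,\qquad t\ge0 .
\end{equation}

Let $\Pi(A)=\Exp\int_0^1\mathbf 1_A(\Theta_sZ)\,\td L(s)$ be the Palm
measure of $\td L$, which has total mass $c$. The refined Campbell
theorem (e.g.\ \cite[Ch.~13]{DV}) states that, for measurable $F\ge0$,
\begin{equation}\label{eq:camp}
\Exp\int_\R F(s,\Theta_sZ)\,\td L(s)
=\int_\Omega\int_\R F(s,Z)\,\td s\,\td\Pi .
\end{equation}
Since $\td L$ has no atoms and $Z$ has at most countably many jumps,
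$\Pi$ is carried by the set
\[
\Omega_0=\{Z\in\Omega:\ Z(0-)=0,\ Y(-u)\ge0\text{ for all }u\ge0\}.
\]

\section{Ladder times and Bernstein boundaries}\label{sec:ladder}

Splitting the integral (\ref{eq:X}) at $r=0$, we find for $t>0$
\begin{equation}\label{eq:dec}
Y(t)=N(t)-W(t),
\end{equation}
where
\begin{align}
N(t)&=\gamma\int_0^t(t-r)^{\gamma-1}Z(r)\,\td r
     =\int_0^t(t-r)^\gamma\,\td Z(r),\notag\\
W(t)&=ct-\gamma\int_0^\infty
      \big[(t+r)^{\gamma-1}-r^{\gamma-1}\big]Z(-r)\,\td r.\label{eq:W}
\end{align}
The predictor $-W(t)$ is $\mathcal F_0$-measurable. The error $N(t)$ is
independent of $\mathcal F_0$ and has density $p_{\sigma(t)}$, where
\[
\sigma(t)=\int_0^tr^{\alpha\gamma}\td r=\frac{t^{\alpha H}}{\alpha H}.
\]
The inverse of this clock is
\[
\zeta(v)=(\alpha Hv)^\beta,\qquad
\beta=\frac1{\alpha H}=\frac1{1+\alpha\gamma}<1 .
\]

The two results of this section are deterministic. The first describes
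the predictor at a ladder time.

\begin{Prop}\label{prop:bern}
For every path in $\Omega_0$, the functions $\Phi(t)=t^{-\gamma}W(t)$ and
$v\mapsto W(\zeta(v))$ are complete Bernstein functions. In particular,
$W\ge0$.
\end{Prop}

For $\alpha=2$ the assertion about $\Phi$ is closely related to the
prediction formula of Gripenberg and Norros \cite{GN}. The second result
extends Lemma \ref{lem:stable}(ii) from a constant level to a moving
boundary.

\begin{Prop}\label{prop:cm}
Let $b$ be a Bernstein function and $\lambda>0$. Then
\[
G(x)=\int_0^\infty\te{-\lambda v}\,p_v\big(x+b(v)\big)\,\td v
\]
is completely monotone on $(0,\infty)$.
\end{Prop}

\begin{proof}[Proof of Proposition \ref{prop:bern}]
With principal branches of the powers, (\ref{eq:W}) defines a holomorphic
function on $\C\setminus(-\infty,0]$. Its restriction to the open upper
half-plane extends continuously to the closed upper half-plane, where
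arguments are taken in $[0,\pi]$. Indeed, let $t$ range over a bounded
set. On bounded intervals the functions $r\mapsto(t+r)^{\gamma-1}$ are
bounded in $L^p$ for some $p>1$, hence uniformly integrable, while for
large $r$ the integrand is $O(r^{\gamma-2+\eta})$.

We first estimate $\Phi$ at zero and at infinity. For $|\omega|=1$,
$\im\omega\ge0$, we have $|(\omega+y)^{\gamma-1}-y^{\gamma-1}|\le k(y)$,
where
\[
k(y)=\begin{cases}|1-y|^{\gamma-1}+y^{\gamma-1},&0<y\le2,\\
(y-1)^{\gamma-2},&y>2.\end{cases}
\]
The substitution $r=|t|y$ in (\ref{eq:W}) therefore gives
\[
|\Phi(t)|\le c|t|^{1-\gamma}
+\gamma\int_0^\infty k(y)\,|Z(-|t|y)|\,\td y .
\]
Here $\int_0^\infty k(y)(1+y^\eta)\td y<\infty$. It follows that
$\Phi(t)=O(|t|^{1-\gamma})$ as $|t|\to\infty$. Since $Z(0-)=0$, dominated
convergence also shows that $\Phi(t)\to0$ as $t\to0$. Thus $\Phi$ is
continuous on the closed upper half-plane, with $\Phi(0)=0$.

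Next we compute the boundary values. On $(0,\infty)$ the function $\Phi$
is real. For $u>0$, split the integral in (\ref{eq:W}) at $r=u$ and use
that, by (\ref{eq:X}),
\[
X(-u)=\gamma\int_0^\infty
\big[(r-u)_+^{\gamma-1}-r^{\gamma-1}\big]Z(-r)\,\td r .
\]
Since $Y(-u)=X(-u)+cu$ and $\te{\ii\pi(\gamma-1)}=-\te{\ii\pi\gamma}$,
this yields
\[
W(-u+\ii0)=-Y(-u)
+\te{\ii\pi\gamma}\,\gamma\int_0^u(u-r)^{\gamma-1}Z(-r)\,\td r .
\]
Multiplication by $(-u+\ii0)^{-\gamma}=u^{-\gamma}\te{-\ii\pi\gamma}$
makes the second term real, so that
\begin{equation}\label{eq:bv}
\im\Phi(-u+\ii0)=\sin(\pi\gamma)\,u^{-\gamma}\,Y(-u)\ge0 ,
\end{equation}
by the definition of $\Omega_0$.

The harmonic function $\im\Phi$ is thus non-negative on the real axis and
$o(|t|)$ at infinity. By the Phragm\'en--Lindel\"of principle it is
non-negative in the upper half-plane. For $t>0$ this gives
$\Phi'(t)=\lim_{\epsilon\downarrow0}\epsilon^{-1}\im\Phi(t+\ii\epsilon)\ge0$,
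and hence $\Phi(t)\ge\Phi(0)=0$. So $\Phi$ is a complete Bernstein
function.

Finally, $W(\zeta(v))=\zeta(v)^\gamma\Phi(\zeta(v))$ is holomorphic on
$\C\setminus(-\infty,0]$ and non-negative on $(0,\infty)$. If
$\Phi\not\equiv0$ and $\im v>0$, then (\ref{eq:arg}) and $\alpha>1$ give
\[
0\le\arg W(\zeta(v))\le\beta(1+\gamma)\arg v
=\frac{1+\gamma}{1+\alpha\gamma}\arg v<\pi .
\]
This proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cm}]
Suppose first that $b=a-V$, where $a>0$ and $V$ is completely monotone
with $V\le a$. Since $b\ge0$, we have $x+b(v)\in\Sigma$ whenever
$x\in\Sigma$. By Lemma \ref{lem:stable}(i) and the integrability of
$\te{-\lambda v}v^{-1/\alpha}$, the function $G$ is holomorphic on
$\Sigma$. The same holds for
\[
U_n(y)=\int_0^\infty\te{-\lambda v}V(v)^n\,p_v(y)\,\td v,\qquad n\ge0,
\]
whose derivatives may be computed under the integral sign. Now
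$\te{-\lambda v}V(v)^n$ is the Laplace transform of a positive measure
$\rho_n$ on $[\lambda,\infty)$. Hence
$U_n=\int u_{\lambda'}\,\rho_n(\td\lambda')$ on $(0,\infty)$, and $U_n$
is completely monotone by Lemma \ref{lem:stable}(ii).

Let $x>x_1:=2a/\sin\delta$. The closed disc with centre $x+a$ and radius
$2a$ then lies in $\Sigma$, and Cauchy's estimate gives
\[
\frac{V(v)^n}{n!}\,\big|p_v^{(n)}(x+a)\big|\le C\,2^{-n}v^{-1/\alpha}.
\]
We may therefore expand $p_v(x+a-V(v))$ about $x+a$ and integrate term by
term, to obtain
\[
G(x)=\sum_{n=0}^\infty\frac{(-1)^n}{n!}\,U_n^{(n)}(x+a),\qquad x>x_1 .
\]
Each term is completely monotone in $x$. Adding up the corresponding
measures, we see that on $(x_1,\infty)$ the function $G$ is the Laplace
transform of a positive measure on $[0,\infty)$. Let $x_0\le x_1$ be its
abscissa of convergence. By the identity theorem, the transform agrees
with $G$ on $(\max\{x_0,0\},\infty)$. If $x_0$ were positive, $G$ would
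extend the transform holomorphically to a neighbourhood of $x_0$,
contrary to Landau's theorem. Thus $x_0\le0$, and $G$ is completely
monotone on $(0,\infty)$.

For a general Bernstein function $b$, the functions $b_m=m-m\te{-b/m}$
are of the form just treated and converge pointwise to $b$ as
$m\to\infty$. The corresponding functions $G_m$ converge pointwise to $G$
by dominated convergence, which completes the proof.
\end{proof}

\section{Last passage and the law of the maximum}\label{sec:law}

On the event $\{Q>x\}$, let $\Lambda_x=\sup\{t\ge0:S(t)>x\}$ be the last
passage time of $S$ at the level $x$.

\begin{Thm}\label{thm:main}
Let $\alpha\in(1,2]$, $H\in(1/\alpha,1)$ and $c>0$. Then the following
hold.
\begin{enumerate}
\item[(a)] For $q\ge0$ and $x>0$,
\begin{equation}\label{eq:benes}
\Exp\big[\te{-q\Lambda_x};\,Q>x\big]
=\int_{\Omega_0}\int_0^\infty\te{-qt}\,
p_{\sigma(t)}\big(x+W(t)\big)\,\td t\,\td\Pi ,
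\end{equation}
and this is a completely monotone function of $x$.
\item[(b)] There is a probability measure $\mu$ on $(0,\infty)$ such that
\[
\Prob(Q>x)=\int\te{-\theta x}\mu(\td\theta),\qquad x\ge0 .
\]
In particular, this holds for the maximum (\ref{eq:Q}) of a fractional
Brownian motion with drift whenever $H\in(1/2,1)$.
\end{enumerate}
\end{Thm}

\begin{Ex}
For standard Brownian motion, the limiting case $H=1/2$, the past carries
no information and $W(t)=ct$. Formula (\ref{eq:benes}) with $q=0$ then
becomes the familiar identity
\[
\Prob(Q>x)=c\int_0^\infty(2\pi t)^{-1/2}\te{-(x+ct)^2/(2t)}\td t
=\te{-2cx}.
\]
\end{Ex}

\begin{Cor}\label{cor:shape}
Under the assumptions of Theorem \ref{thm:main}:
\begin{enumerate}
\item[(a)] $Q$ has a completely monotone density. The function
$\log\Prob(Q>x)$ is convex, that is, the hazard rate of $Q$ is
non-increasing.
\item[(b)] $Q$ is infinitely divisible. It has the law of the all-time
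maximum of a L\'evy process without negative jumps whose L\'evy measure
has a completely monotone density.
\end{enumerate}
For fractional Brownian motion with $H\in(0,1)$, the maximum (\ref{eq:Q})
is infinitely divisible if and only if $H\ge1/2$.
\end{Cor}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) Let $h\ge0$ be continuous on $\R$ with compact support in
$(0,\infty)$. We compute the expectation of
\[
I=\int_{-\infty}^0\te{qs}\,h(-Y(s))\,\td L(s)
\]
in two ways.

First, $-Y(s)=L(s)$ on the support of $\td L$. On $(-\infty,0]$ the
function $L$ increases continuously from $-\infty$ to $Q$, and
$\inf\{s:L(s)>x\}=-\Lambda_x$ for $0<x<Q$. The substitution $x=L(s)$ thus
gives
\begin{equation}\label{eq:one}
\Exp I=\int_0^\infty h(x)\,\Exp\big[\te{-q\Lambda_x};\,Q>x\big]\,\td x .
\end{equation}

Secondly, for $s<0$ apply (\ref{eq:dec}) to the path $\Theta_sZ$ with
$t=-s$. This gives $-Y(s)=n_s-w_s$, where
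\[
n_s=\gamma\int_s^0(-r)^{\gamma-1}\big(Z(r)-Z(s)\big)\,\td r,\qquad
w_s=W(-s)\circ\Theta_s .
\]
Here $w_s$ is $\mathcal F_s$-measurable, while $n_s$ is independent of
$\mathcal F_s$ with density $p_{\sigma(-s)}$. Hence
\[
\Exp[h(-Y(s))\mid\mathcal F_s]=\bar h(-s,w_s),\qquad
\bar h(t,w)=\int h(x)\,p_{\sigma(t)}(x+w)\,\td x ,
\]
and $\bar h$ is bounded and continuous on $(0,\infty)\times\R$. Let
$s_0<\dots<s_m$ be a partition of a compact subinterval of $(-\infty,0)$.
Since $\Delta_j=L(s_j)-L(s_{j-1})$ is $\mathcal F_{s_j}$-measurable,
\[
\Exp\sum_{j=1}^m\te{qs_j}h(-Y(s_j))\,\Delta_j
=\Exp\sum_{j=1}^m\te{qs_j}\,\bar h(-s_j,w_{s_j})\,\Delta_j .
\]
The function $s\mapsto w_s=n_s+Y(s)$ is continuous wherever $Z$ is, hence
$\td L$-almost everywhere. As the mesh tends to zero, both sums therefore
converge to the corresponding integrals, and they are dominated by
$\|h\|_\infty(L(s_m)-L(s_0))$. Passing to this limit, letting the
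interval increase to $(-\infty,0)$ and using (\ref{eq:camp}), we find
\begin{align}
\Exp I&=\Exp\int_{-\infty}^0\te{qs}\,
\bar h\big(-s,W(-s)\circ\Theta_s\big)\,\td L(s)\notag\\
&=\int_{\Omega_0}\int_0^\infty\te{-qt}\,\bar h(t,W(t))\,\td t\,\td\Pi
=\int_0^\infty h(x)R(x)\,\td x ,\label{eq:two}
\end{align}
where $R(x)\in[0,\infty]$ denotes the right-hand side of
(\ref{eq:benes}). Comparing (\ref{eq:one}) and (\ref{eq:two}) shows that
(\ref{eq:benes}) holds for almost every $x>0$.

Now substitute $t=\zeta(v)$ in $R(x)$. As $\beta<1$, both $\te{-q\zeta}$
and $\zeta'$ are completely monotone, and their product vanishes at
infinity. Thus
$\te{-q\zeta(v)}\zeta'(v)=\int_{(0,\infty)}\te{-\lambda v}\rho(\td\lambda)$
for a positive measure $\rho$, and
\[
R(x)=\int_{\Omega_0}\int_{(0,\infty)}
\left[\int_0^\infty\te{-\lambda v}\,
p_v\big(x+W(\zeta(v))\big)\,\td v\right]\rho(\td\lambda)\,\td\Pi .
\]
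By Propositions \ref{prop:bern} and \ref{prop:cm}, the expression in
brackets is completely monotone in $x$ for every $\lambda>0$ and every
path in $\Omega_0$. In particular $R$ is non-increasing. Since $R\le1$
almost everywhere, $R$ is finite on $(0,\infty)$, and so it is completely
monotone. Both sides of (\ref{eq:benes}) are right-continuous in $x$, so
the identity holds for all $x>0$.

(b) In view of (a) with $q=0$, Bernstein's theorem and the finiteness of
$Q$, it remains to show that $\Prob(Q=0)=0$. Up to a null set, the event
$\{Q=0\}\in\mathcal F_0$ coincides with $\Omega_0$. On $\Omega_0$ we have
$L(0)=0$ and $W\ge0$, so that, by (\ref{eq:dec}),
\[
L(t)-L(0)\ge\max\{-Y(t),0\}\ge\max\{-N(t),0\},\qquad t>0 .
\]
The variable $N(t)$ is centred, non-degenerate, independent of
$\mathcal F_0$ and equal in law to $t^HN(1)$. Taking expectations and
using (\ref{eq:idle}) gives $\Prob(Q=0)\le Ct^{1-H}$, and we let
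$t\downarrow0$.
\end{proof}

For the last assertion of the corollary, and in the next section, we need
the tail asymptotics of H\"usler and Piterbarg \cite{HP}. For every
$H\in(0,1)$ the maximum (\ref{eq:Q}) satisfies, as $x\to\infty$,
\begin{equation}\label{eq:HP}
\Prob(Q>x)\sim A\,x^{(1-H)(1-2H)/H}\exp(-\kappa x^{2-2H}),\qquad
\kappa=\frac{c^{2H}}{2H^{2H}(1-H)^{2-2H}},
\end{equation}
with a constant $A=A(H,c)\in(0,\infty)$.

\begin{proof}[Proof of Corollary \ref{cor:shape}]
Part (a) is immediate from Theorem \ref{thm:main}(b). Mixtures of
exponential distributions are infinitely divisible by the Goldie--Steutel
theorem \cite[Ch.~VI]{SvH}. Moreover,
$\Exp[\te{-sQ}]=\int\theta(\theta+s)^{-1}\mu(\td\theta)$ is a Stieltjes
function, so that its reciprocal is a complete Bernstein function
\cite[Thm.~7.3]{SSV}. This reciprocal can thus be written as
\[
\varphi(s)=1+bs+\int_0^\infty(1-\te{-sy})\,g(y)\,\td y
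\]
with $b\ge0$, $g$ completely monotone and $g(\infty)=0$. Then
\[
s\varphi(s)=s+bs^2+\int_0^\infty(\te{-sy}-1+sy)\,(-g'(y))\,\td y
\]
equals $\log\Exp[\te{-s\xi(1)}]$ for a L\'evy process $\xi$ with mean
$-1$ and L\'evy density $-g'$ on $(0,\infty)$. By the
Pollaczek--Khinchine formula, the maximum of $\xi$ has Laplace transform
$s/(s\varphi(s))=\Exp[\te{-sQ}]$. This proves (b).

For $H=1/2$ the maximum (\ref{eq:Q}) is exponential. A non-degenerate
infinitely divisible law on $[0,\infty)$ satisfies
$-\log\Prob(Q>x)=O(x\log x)$, see \cite[Ch.~III]{SvH}, and for $H<1/2$
this is ruled out by (\ref{eq:HP}).
\end{proof}

\section{Two-sided estimates of the density}\label{sec:dens}

In this section $\alpha=2$. After dividing $X$ and $c$ by a constant, we
may assume that $X=B$ is a standard two-sided fractional Brownian motion.
Write $f$ and $F$ for the density and the distribution function of $Q$.
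Corollary \ref{cor:shape} allows estimates of $F$ to be differentiated,
and the same power of $x$ appears at both ends of the half-line.

\begin{Thm}\label{thm:dens}
Let $H\in(1/2,1)$, and let $\kappa$ and $A$ be as in (\ref{eq:HP}).

(i) As $x\to\infty$,
$f(x)\sim(2-2H)\kappa A\,x^{1/H-2}\exp(-\kappa x^{2-2H})$.

(ii) There is a constant $C_H<\infty$, depending only on $H$, such that
for all $c>0$ and $x>0$
\[
\frac1{C_H}\le\frac{f(x)}{c\,x^{1/H-2}\exp(-\kappa x^{2-2H})}\le C_H .
\]
\end{Thm}

The behaviour at zero is supplied by the following lemma. The idea of
comparing a persistence probability with the mean increment of a running
extremum is taken from the driftless case \cite{Mol,AGP}.

\begin{Lemma}\label{lem:small}
Let $H\in(1/2,1)$ and $c=1$. Then
$x^{1/H-1}/C\le F(x)\le Cx^{1/H-1}$ for $0<x\le1$.
\end{Lemma}

\begin{proof}
For $\tau>0$ put
\begin{gather*}
D=L(\tau)-L(0)=\Big(\sup_{0\le r\le\tau}(-Y(r))-Q\Big)_+,\\
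M=\sup_{0\le r\le\tau}\big(B(0)-B(-r)\big),\qquad
M'=\sup_{0\le r\le\tau}\big(B(\tau)-B(r)\big).
\end{gather*}
By (\ref{eq:idle}), $\Exp D=\tau$. Each of $Q$, $B(\tau)$, $-D$, $M$ and
$M'$ is a limit of non-decreasing functions of the increments of $B$ on
finite grids. These increments are positively correlated, so they are
associated by Pitt's theorem \cite{Pitt}. Association is preserved under
non-decreasing maps and under limits, and hence the five variables are
associated.

\emph{Upper bound.} Take $\tau=x^{1/H}$. On the event
$\{Q\le x,\ B(\tau)\le-2x\}$ we have $D\ge x$. By association,
$\tau=\Exp D\ge xF(x)\,\Prob(B(1)\le-2)$, that is,
\begin{equation}\label{eq:up}
F(x)\le Cx^{1/H-1},\qquad x>0 .
\end{equation}

\emph{The time of the maximum.} Let $T$ be the time at which $S$ attains
its maximum, which is almost surely unique \cite[Lemma~2.6]{KP}. If
$T\le\tau$ then $Q\le M$. By Corollary \ref{cor:shape}, $F$ is concave
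with $F(0)=0$, so that $F((j+1)y)\le(j+1)F(y)$. The law of $\tau^{-H}M$
does not depend on $\tau$ and has Gaussian tails. Using association and
(\ref{eq:up}), we obtain for all $\tau>0$
\begin{align}
\Prob(T\le\tau)&\le F(\tau^H)+\sum_{j\ge1}
\Prob\big(Q\le(j+1)\tau^H,\ M>j\tau^H\big)\notag\\
&\le F(\tau^H)\Big(1+\sum_{j\ge1}(j+1)\Prob(M>j\tau^H)\Big)
\le CF(\tau^H)\le C\tau^{1-H}.\label{eq:T}
\end{align}

For a centred variable $\xi$ that is jointly Gaussian with $B$, Gaussian
integration by parts gives
\begin{equation}\label{eq:ibp}
\Exp[Q\xi]=\Exp\Big[\Cov\big(B(0)-B(-t),\xi\big)\big|_{t=T}\Big].
\end{equation}
To justify this, apply the finite-dimensional formula to the maximum of
$S$ over $2^{-m}\mathbb Z\cap[0,m]$. As $m\to\infty$, the maximisers
$T_m$ converge to $T$. Since $S(T_m)\ge0$, we have
$T_m\le2\sup_{t\ge0}(S(t)+t/2)$. This bound, like $Q$, has finite moments
by (\ref{eq:HP}), so dominated convergence applies on both sides.

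\emph{The second moment of $D$.} Note that
$D=Q(\tau)-Q(0)-B(\tau)+\tau$. If $D>0$, the infimum of $Y$ over
$(-\infty,\tau]$ is attained in $[0,\tau]$, and so $Q(\tau)\le M'$.
Therefore
\begin{equation}\label{eq:D2}
\Exp D^2\le\Exp[DM']-\Exp[DB(\tau)]+\tau^2 .
\end{equation}
By association, $\Exp[DM']\le\Exp D\,\Exp M'=C\tau^{1+H}$. For the second
term apply (\ref{eq:ibp}), and its shift by $\tau$, with $\xi=B(\tau)$.
Since $T\circ\Theta_\tau$ has the same law as $T$, we get
\[
-\Exp[DB(\tau)]=\Exp\big[(Q(0)-Q(\tau)+B(\tau))B(\tau)\big]
=\Exp\,\varrho(T),
\]
where
\begin{align*}
\varrho(t)&=\Cov\big(B(\tau-t)-B(-t),B(\tau)\big)
=\tfrac12\big[(t+\tau)^{2H}+|t-\tau|^{2H}-2t^{2H}\big]\\
&\le C\tau^{2H}\min\{1,(\tau/t)^{2-2H}\}.
\end{align*}
By (\ref{eq:T}),
\[
\Exp\min\{1,(\tau/T)^{2-2H}\}
\le\int_0^1\Prob\big(T\le\tau y^{-1/(2-2H)}\big)\,\td y
\le C\tau^{1-H}\int_0^1y^{-1/2}\td y .
\]
Inserting these estimates in (\ref{eq:D2}) gives
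$\Exp D^2\le C\tau^{1+H}$ for $\tau\le1$.

\emph{Lower bound.} If $D>0$ then $T\circ\Theta_\tau\le\tau$. By
(\ref{eq:T}) and the Cauchy--Schwarz inequality,
\[
CF(\tau^H)\ge\Prob(T\le\tau)\ge\Prob(D>0)\ge\frac{(\Exp D)^2}{\Exp D^2}
\ge\frac{\tau^{1-H}}{C},\qquad\tau\le1 .
\]
Taking $\tau=x^{1/H}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dens}]
(i) The hazard rate $f/(1-F)$ is non-increasing by Corollary
\ref{cor:shape}. Its integral over $(0,x)$ is $-\log\Prob(Q>x)$, which is
asymptotic to $\kappa x^{2-2H}$ by (\ref{eq:HP}). The monotone density
theorem \cite[Thm.~1.7.2]{BGT} then gives
\[
f(x)\sim(2-2H)\kappa\,x^{1-2H}\,\Prob(Q>x).
\]
Since $1-2H+(1-H)(1-2H)/H=1/H-2$, the assertion follows from
(\ref{eq:HP}).

(ii) By self-similarity, the law of $c^{H/(1-H)}Q$ does not depend on
$c$, and the stated estimate is invariant under this scaling. We may thus
take $c=1$. As $f$ is non-increasing, for every $K>1$
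\[
\frac{F(Kx)-F(x)}{Kx}\le f(x)\le\frac{F(x)}{x}.
\]
By Lemma \ref{lem:small}, $K$ can be fixed so large that
$F(Kx)-F(x)\ge x^{1/H-1}$ for $x\le1/K$. This proves the estimate on
$(0,1/K]$. It holds for large $x$ by (i), and on the remaining compact
interval because $f$ is continuous and positive.
\end{proof}

\end{document}
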